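\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\FF}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Span}{Sp}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\ch}{char}

\title{A regularity lemma for polynomials\\ with singly exponential bounds}
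\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moshkovitz and Woodruff proved that $m$ polynomials of degree $d$, over a finite field of characteristic greater than $d$, have a weak regular decomposition with $(2m)^{2^{d(1+o(1))}}$ parts and error exponentially small in the number of parts. We show that such a decomposition can require doubly exponentially many parts. We then prove a regularity lemma with only $2^{O(d^3\log^2 d)}m^{O(d)}$ parts. It keeps the consequence of weak regularity on which all of their applications rest, namely that the image of the parts contains many lines. We deduce the following.
\begin{itemize}
\item For fixed $d$, a polynomial map whose image contains no line is spanned by $m^{d+o(1)}$ products of polynomials of degree at most $d/2$. This proves a conjecture of Moshkovitz and Woodruff up to a factor depending only on $d$. The exponent is optimal within a factor of two.
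\item Their upper bound for arithmetic circuits extends from degree $\frac12\log\log n$ to degree $(\log n)^{1/3-o(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

A regularity lemma writes a polynomial map $\P\colon\F^n\to\F^m$ as $\P=\FF(X_1,\dots,X_k)$, where $k$ does not depend on $n$ and the forms $X_i$ resemble free variables. Such lemmas are basic tools in higher-order Fourier analysis~\cite{GT} and in commutative algebra~\cite{AH}. In their classical versions $k$ grows at least like a tower function.

Moshkovitz and Woodruff~\cite{MW} showed that a far smaller $k$ suffices if only one form, of maximal degree, has to be free. Their bound is polynomial in $m$, with an exponent that is exponential in $d=\deg(\P)$. It passes unchanged to their applications, which concern ranks of polynomials and arithmetic circuits. They asked whether the bound can be improved or has a matching lower bound, and they conjectured a bound of $(2m)^{O(d)}$ for one of the applications~\cite[Problems 1 and 2]{MW}.

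We address both questions. Their lemma, with its full error term, does need a doubly exponential bound. On the other hand, a relaxation of it holds with a singly exponential bound and still yields all of the applications. Throughout, $\F=\F_q$ and $2\le d<\ch(\F)$.

\subsection{Weak regularity and line-regularity}

A \emph{decomposition} of $\P$ of size $k$ is an identity of polynomials $\P=\FF(\X)$, also written $\P\sub\F[\X]$, in which $\X=(X_1,\dots,X_k)$ consists of forms of positive degree. We call these forms its \emph{parts}. A prime on a tuple denotes deletion of the first entry. Following~\cite{MW}, the decomposition is \emph{weak $\e$-regular} if
\begin{equation}\label{eq:top}
\deg(X_1)=\deg(\X),\qquad \P\nsubseteq\F[\X'],
\end{equation}
and, for a uniformly random input and every $y\in\F^k$,
\begin{equation}\label{eq:weak}
\big|\Pr[\X=y]-q^{-1}\Pr[\X'=y']\big|\le\e q^{-k}.
\end{equation}
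The weak regularity lemma~\cite[Theorem 2.2]{MW} provides, for any $c\ge1$, such a decomposition with
\[k\le(2mc)^{2^{d(1+o(1))}}\qquad\text{and}\qquad \e=q^{-(c-1)k}.\]
Its proof uses the nearly linear relation between partition rank and analytic rank from~\cite{MZ}. The linear relation since proved by Chen and Ye~\cite{CY} saves a logarithm in that step, but leaves the double exponential in place. Our first result shows that nothing can remove it.

\begin{theorem}[lower bound]\label{thm:lower}
Let $c\ge2$ and $cm\ge64$. There is an $m$-tuple of forms of degree $d$ such that every weak $q^{-(c-1)k}$-regular decomposition of it of size $k$ satisfies
\[k\ge\frac m4\Big(\frac{cm}{32}\Big)^{2^{\lfloor d/2\rfloor}-1}.\]
\end{theorem}

Thus the correct bound in that lemma is $(mc)^{2^{\Theta(d)}}$. For the rank-regularity lemma underlying it, we find the optimal size up to a factor depending only on $d$ (Theorem~\ref{thm:rank-reg}).

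The applications in~\cite{MW} use~\eqref{eq:weak} only to find a line in $\Image\X$ along which a part of high degree varies and $\FF$ is not constant. We make this the definition. The direction of the line may now depend on the point, and ``high'' refers to a given threshold $t$.

\begin{definition*}[line-regularity]
Let $\P=\FF(\X)$ be a decomposition of size $k$, with $\deg(\P)\le d$. A line in $\F^k$ is \emph{$t$-free} if
\begin{itemize}
\item it is contained in $\Image\X$,
\item its $i$-th coordinate is constant whenever $\deg(X_i)\le t$, and
\item $\FF$ is not constant on it.
\end{itemize}
The decomposition is \emph{line-regular above $t$} if either $\deg(\X)\le t$, or $\X(x)$ lies on a $t$-free line for at least a $(1-d/q)$-fraction of all $x\in\F^n$.
\end{definition*}

A weak $q^{-1}$-regular decomposition is line-regular above every $t$ (Remark~\ref{rem:implies}). All our upper bounds are expressed through one integer, fixed in Section~\ref{sec:LR}, which satisfies
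\begin{equation}\label{eq:N}
N=N(m,d)=m\cdot2^{O(d^2\log^2(d\log 2m))}.
\end{equation}
In particular $N=m^{1+o(1)}$ for fixed $d$, and $N\le 2^{O(d^2\log^2d)}m^2$ always. Our main result is the following.

\begin{theorem}[line-regularity lemma]\label{thm:main}
Let $1\le t<d$. Every $m$-tuple of polynomials of degree at most $d$ has a decomposition of size at most $N^t$ that is line-regular above $t$.
\end{theorem}

\subsection{Applications for arithmetic circuits}

The \emph{univariate degree} $\udeg(\P)$ of~\cite{MW} is the least degree of a non-constant polynomial curve $\F\to\F^m$ with image inside $\Image\P$. Thus $\udeg(\P)\ge2$ says that $\Image\P$ contains no line.

\begin{theorem}\label{thm:circuits}
Let $\P\colon\F^n\to\F^m$ satisfy $\deg(\P)\le d$ and $\udeg(\P)\ge u$, where $2\le u\le d$.
\begin{enumerate}
\item If $d\le(\log n)^{1/3}/\log\log n$ and $m\le n^{o(1/d)}$, then the components of $\P$ have arithmetic formulas of total size at most $n^{\lfloor d/u\rfloor+o(1)}$.
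\item Every $P\in\F[\P]$ of degree at most $d$ is a sum of at most $N(m+1,d)^{d-1}$ products, each having at most $2u$ factors of degree at most $d/u$. If $P$ is homogeneous then so is this depth-$4$ formula.
\end{enumerate}
\end{theorem}

In~\cite[Theorems 1.2 and 1.3]{MW}, the first bound requires $d\le\frac12\log\log n$, and the top fan-in in the second is $(2m)^{2^{d(1+o(1))}}$.

\subsection{Applications for generalized ranks of polynomials}

The Green--Tao rank $\rank_t(\P)$ is the least number of polynomials of degree at most $t$ of which $\P$ is a function~\cite{GT}. Call a product of such polynomials \emph{$t$-reducible}. Let $\rk_t(\P)$ be the least number of $t$-reducible polynomials, of degree at most $\deg(\P)$, whose span contains every component of $\P$.

Suppose that $\udeg(\P)\ge u$ and $t=\lfloor d/u\rfloor$. Karam~\cite{Kar} proved, for a single polynomial over a prime field, that both ranks are bounded independently of $n$. The best bound we know of is $(2m)^{2^{d(1+o(1))}}$, from~\cite[Theorem 3.7]{MW}.

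\begin{theorem}\label{thm:ranks}
Let $\P\colon\F^n\to\F^m$ satisfy $\deg(\P)\le d$ and $\udeg(\P)\ge u$, where $2\le u\le d$. Put $t=\lfloor d/u\rfloor$. Then
\[\rank_t(\P)\le N^t\qquad\text{and}\qquad\rk_t(\P)\le mN^{d-1}.\]
\end{theorem}

The conjecture in~\cite[Problem 2]{MW} is that $\rk_{d/2}(\P)\le(2m)^{O(d)}$ when $\Image\P$ contains no line. Theorem~\ref{thm:ranks} gives $2^{O(d^3\log^2d)}m^{2d}$. This proves the conjecture for $m\ge2^{Cd^2\log^2d}$ with $C$ absolute. For smaller $m$ it falls short by a factor depending only on $d$. The same problem asks for a lower bound superlinear in $m$, and we show that the exponent must in fact be linear in $d$.

\begin{proposition}\label{prop:rk-lower}
Let $2\le u\le d/2+1$, $t=\lfloor d/u\rfloor$ and $m\ge2u$. Some $\P$ as in Theorem~\ref{thm:ranks} has $\rk_t(\P)\ge\Omega_d(m^{d-t+1})$.
\end{proposition}

Since $t\le d/2$, our upper bound $m^{d+o(1)}$ has the right exponent within a factor of two. For $u=\lfloor d/2\rfloor+1$ the exponent is exact. For line-free quadratic maps the proposition matches the bound $O(m^2)$ noted in~\cite{MW}.

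\subsection{The proof}

The process in~\cite{MW} lowers the degree one step at a time, and each step squares the number of parts. We instead take all parts directly from the derivatives of $\P$ along $s$ generic directions. Let $h(s)$ be the dimension of the space of linear forms obtained in this way. We prove two inequalities.

First, these derivatives contain a decomposition of $\P$ with $O_d(h(s)/s^{j-1})$ parts of degree $j$. Second, if that decomposition has few $t$-free lines, then Chevalley's theorem shows that $h(s')/h(s)$ is not much larger than $(s'/s)^{t-1}$, for $s'$ somewhat larger than $s$. So either we find the lines at some $s$, or $h(s)$ grows no faster than about $ms^{t-1}$. In the latter case there are about $m/s$ parts of degree above $t$, and hence none once $s$ is a little larger than $m$. No relation between bias and rank is used.

Expressing a form through its own directional derivatives is an idea from the work of Draisma~\cite{Dra} and of Bik, Draisma and Eggermont~\cite{BDE}; see also~\cite{BDLZ}. The passage from algebraic to polynomial dependence by a shift, which we use in Lemma~\ref{lem:decomp}, is due to Kumar and Saraf~\cite[Lemma 1.10]{KS}; see also~\cite{PSS}. Lemma~\ref{lem:few} is in the spirit of Green's hyperplane restriction theorem~\cite{Gre}. We prove the versions that we need.

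\subsection{Organization}

Section~\ref{sec:LR} proves the line-regularity lemma, and Section~\ref{sec:lower} the lower bounds for weak regularity and rank-regularity. The applications are in Section~\ref{sec:apps}. Section~\ref{sec:open} lists what remains open.

\subsection{Preliminaries}

We write $\log$ for $\log_2$ and $\partial_v$ for the derivative in the direction $v$. If $\X$ consists of forms, then each homogeneous component of a member of $\F[\X]$ is a linear combination of products of parts of exactly that total degree. We always choose $\FF$ accordingly, so that each of its monomials has degree at most $d$ after substituting $\X$.

We use two classical facts. By the Schwartz--Zippel lemma, a nonzero polynomial of degree $j$ over $\F_q$ vanishes on at most a $j/q$-fraction of its inputs. By Chevalley's theorem~\cite{Che}, forms of positive degree over $\F_q$ have a nonzero common root if their degrees sum to less than the number of variables.

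\begin{remark}[descent]\label{rem:descent}
Let $\K/\F$ be an extension of degree $\ell$, with a fixed basis. A form over $\K$ has $\ell$ \emph{coordinates} in this basis, each of which is zero or a form over $\F$ of the same degree. Let $f$ be a polynomial over $\F$. Substituting coordinates and applying an $\F$-linear projection $\K\to\F$ to the coefficients gives two facts. If $f$ is a polynomial over $\K$ in some forms, then it is a polynomial over $\F$ in their coordinates. If $f$ is a sum of $R$ products of at most $d$ forms over $\K$, then it is a sum of at most $\ell^dR$ products over $\F$ with factors of the same degrees.
\end{remark}

\section{Line-Regularity}\label{sec:LR}

We first check that line-regularity is a relaxation of weak regularity. The argument is essentially that of~\cite[Section 3.2]{MW}.

\begin{remark}\label{rem:implies}
Let $\P=\FF(\X)$ be weak $q^{-1}$-regular with $\deg(\X)>t$, and write $\FF(y)=\sum_iy_1^i\mathbf{C}_i(y')$. By~\eqref{eq:top}, some $\mathbf{C}_i(\X')$ with $i\ge1$ is nonzero, and its degree is at most $d-1$. So $\FF$ is non-constant on the line $\F\times\{\X'(x)\}$ with probability at least $1-(d-1)/q$. If $\F\times\{y'\}\nsubseteq\Image\X$, then $\Pr[\X'=y']\le q^{-k}$ by~\eqref{eq:weak}. Such $y'$ have total probability at most $1/q$. Hence the line is $t$-free with probability at least $1-d/q$.
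\end{remark}

Fix a non-constant $m$-tuple $\P$ of degree at most $d$, and $1\le t<d$. For an integer $N\ge2$ put
\[\ell=\lceil(d+1)\log N\rceil,\qquad\Lambda=7(2d\ell)^d,\qquad\kappa=2d\ln\Lambda.\]
We choose $N$ so that
\begin{equation}\label{eq:choice}
N\ge(4d\ell)^d\cdot4^{d^2}m(\log N)^\kappa.
\end{equation}
This is compatible with~\eqref{eq:N}. Indeed, the right side is at most $m2^{C_0d^2\log^2(d\log N)}$ with $C_0$ absolute. For $\mu=\log(d\log2m)\ge1$ and $N=m2^{\lceil Cd^2\mu^2\rceil}$ we have $\log(d\log N)\le(5+\log2C)\mu$. So~\eqref{eq:choice} holds when $C$ is a large absolute constant.

\subsection{Decompositions from derivatives}

Let $f_1,\dots,f_M$, where $M\le dm$, be the nonzero homogeneous components of positive degree of the entries of $\P$. For vectors $a_1,\dots,a_s$ over an extension of $\F$, write $\partial^\alpha=\partial_{a_1}^{\alpha_1}\cdots\partial_{a_s}^{\alpha_s}$. Over that extension, define a space of forms of degree $j\ge1$ by
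\[D_j(a_1,\dots,a_s)=\Span\{\partial^\alpha f_i : i\le M,\ |\alpha|=\deg(f_i)-j\}.\]
It depends only on the span of the vectors, and grows with it. It contains every $f_i$ of degree $j$. The linear forms spanning $D_1$ appear in Taylor's formula:
\begin{equation}\label{eq:taylor}
(\partial_vf_i)(y_1a_1+\dots+y_sa_s)=\sum_{|\alpha|=\deg(f_i)-1}\frac{y^\alpha}{\alpha!}\,(\partial^\alpha f_i)(v).
\end{equation}
For $0\le j\le d$ let $h_j(s)$ be the rank of the family of linear forms
\begin{equation}\label{eq:family}
\{\partial^\alpha f_i : i\le M,\ |\alpha|=\deg(f_i)-1,\ \alpha_s<j\}
\end{equation}
when the entries of $a_1,\dots,a_s$ are independent indeterminates. No choice of vectors gives a larger rank. Put
\[h(s)=h_d(s),\qquad g_j(s)=h_j(s)-h_{j-1}(s).\]
Thus $h(s)$ is the generic dimension of $D_1(a_1,\dots,a_s)$, and $h(s)\le dms^{d-1}$.

\begin{lemma}\label{lem:few}
For $s\ge d$ and $0\le r<d$ we have $g_{r+1}(s)\le(d/s)^rh(s)$.
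\end{lemma}
\begin{proof}
Let $\LL$ be the field of rational functions over $\F$ in the entries of $a_1,\dots,a_s$. Put $\xi=y_1a_1+\dots+y_sa_s$ and
\[W=\big\{\big((\partial_vf_i)(\xi)\big)_{i\le M} : v\in\LL^n\big\}\sub\LL[y_1,\dots,y_s]^M.\]
By~\eqref{eq:taylor}, $\dim W=h(s)$, and the members of $W$ divisible by $y_s^j$ form a subspace of codimension $h_j(s)$. Hence the space
\[G=\{w|_{y_s=0} : w\in\LL[y]^M,\ y_s^rw\in W\}\]
has dimension $g_{r+1}(s)$. Let $\overline W=W|_{y_s=0}$, so that $\dim\overline W\le h(s)$.

For $l<s$ let $T_l$ be the $\F$-linear derivation of $\LL[y]$ that sends $y_s$ to $y_l$, sends $a_l$ to $-a_s$ entrywise, and kills all other indeterminates. Then $T_l\xi=0$. Since $f_i$ has coefficients in $\F$, it follows that $T_l$ maps $(\partial_vf_i)(\xi)$ to $(\partial_{T_lv}f_i)(\xi)$. As $T_lv\in\LL^n$, we get $T_lW\sub W$. By the Leibniz rule,
\[T_{l_1}\cdots T_{l_r}(y_s^rw)\equiv r!\,y_{l_1}\cdots y_{l_r}w\pmod{y_s}.\]
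Since $r!\ne0$, we conclude that $y_{l_1}\cdots y_{l_r}G\sub\overline W$ for all $l_1,\dots,l_r<s$.

Order the monomials of $\LL[y]^M$ first by position and then lexicographically. The dimension of a subspace is the number of distinct leading monomials of its members. There are $g_{r+1}(s)(s-1)^r$ pairs consisting of a leading monomial of $G$ and a sequence $(l_1,\dots,l_r)$. Multiplication turns each pair into a leading monomial of $\overline W$. That monomial involves at most $d-1$ variables, so it arises from at most $(d-1)^r$ pairs. Therefore $g_{r+1}(s)(s-1)^r\le(d-1)^rh(s)$. Finally, $(d-1)/(s-1)\le d/s$.
\end{proof}

Let $\K=\F_{q^\ell}$. From now on we fix $a_1,\dots,a_N\in\K^n$ such that~\eqref{eq:family} has rank $h_j(s)$ for all $j\le d$ and $s\le N$. Such vectors exist by the Schwartz--Zippel lemma. It suffices to avoid the zeros of a product of $dN$ nonzero minors, and its degree is at most $d^3mN^d<N^{d+1}\le|\K|$.

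\begin{lemma}\label{lem:decomp}
For $2d\le s\le N$ there is a tuple $\Y^s$ of forms over $\K$ such that:
\begin{enumerate}
\item $D_j(a_1,\dots,a_{s-1})\sub\K[\Y^s]$ for every $j$;
\item the members of $\Y^s$ of degree $r$ lie in $D_r(a_1,\dots,a_s)$, and their number $k_r(s)$ satisfies
\begin{equation}\label{eq:kr}
k_r(s)\le2(d/s)^{r-1}h(s).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b=a_s$ and $h=h(s)$. The differential at $b$ of a form $Z$ of degree $j$ is the linear form $\partial_b^{j-1}Z/(j-1)!$. Choose a basis of $D_1(a_1,\dots,a_s)$ greedily from the forms $\partial^\alpha f_i$, in increasing order of $\alpha_s$. This gives forms $Z_1,\dots,Z_h$ with linearly independent differentials at $b$, of which exactly $g_j(s)$ lie in $D_j(a_1,\dots,a_{s-1})$.

Let $\widetilde Z_l(x)=Z_l(b+x)-Z_l(b)$, and let $\Y^s$ consist of the homogeneous components of all the $\widetilde Z_l$. These are scalar multiples of derivatives $\partial_b^iZ_l$, so they lie in the required spaces. There are at most $\sum_{j\ge r}g_j(s)$ of degree $r$. Now Lemma~\ref{lem:few} and $d/s\le1/2$ give~\eqref{eq:kr}.

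Let $f\in D_j(a_1,\dots,a_{s-1})$. The differentials of $f,Z_1,\dots,Z_h$ at an indeterminate point $x$ all lie in $D_1(a_1,\dots,a_{s-1},x)$, which has dimension at most $h$. Hence
\begin{equation}\label{eq:wedge}
\mathrm{d}f\wedge\mathrm{d}Z_1\wedge\dots\wedge\mathrm{d}Z_h=0
\end{equation}
identically. The $\widetilde Z_l$ have no constant terms and have independent linear parts. So we can add linear forms $U_1,\dots,U_{n-h}$ to obtain a system of formal coordinates of $\K[[x]]$. Write $f(b+x)=\Phi(\widetilde Z,U)$ with $\Phi$ a power series. By~\eqref{eq:wedge}, $\partial\Phi/\partial U_i=0$ for every $i$. Thus every exponent of $U_i$ in $\Phi$ is divisible by $\ch(\F)$, and terms involving $U$ have order greater than $d$ in $x$. The component of degree $j$ of $f(b+x)$ is $f(x)$. It is therefore a polynomial in the homogeneous components of the $\widetilde Z_l$.
\end{proof}

Let $\X^s$ consist of the nonzero coordinates over $\F$ of the members of $\Y^s$. By Remark~\ref{rem:descent}, $\P\sub\F[\X^s]$. This decomposition has at most $\ell k_r(s)$ parts of degree $r$. By~\eqref{eq:kr} its size is at most $4\ell h(s)$.

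\subsection{Free lines and the growth of $h$}

Call $x\in\F^n$ \emph{bad} for a decomposition $\P\sub\F[\X]$ if $\X(x)$ lies on no $t$-free line.

\begin{lemma}\label{lem:growth}
Let $2d\le s\le s'\le N$ with $(s'/s)^d\le s'$. If at least a $d/q$-fraction of $\F^n$ is bad for $\X^s$, then
\[h(s')\le\Lambda\,(s'/s)^{t-1}h(s).\]
\end{lemma}
\begin{proof}
Put $\sigma=\ell s'+1$. Choose $b_1,\dots,b_{\sigma-1}\in\F^n$ whose $\K$-span contains $a_1,\dots,a_{s'}$. For a further vector $b_\sigma\in\F^n$ write $\xi(y)=\sum_ly_lb_l$. If $b_\sigma$ is uniformly random and $y_\sigma\ne0$, then $\xi(y)$ is uniform. So we can fix $b_\sigma$ such that
\begin{equation}\label{eq:bad}
\Pr_{y\in\F^\sigma}[\xi(y)\text{ is bad}]\ge\Big(1-\frac1q\Big)\frac dq>\frac{d-1}q.
\end{equation}

We impose equations on a vector $v\in\F^n$. For each part $X$ of $\X^s$, expand $X(\xi(y)+\tau v)$ in powers of $\tau$. Require the coefficient of $\tau^i$ to be the zero polynomial in $y$ for every $i\ge2$, and also for $i=1$ if $\deg(X)\le t$. If $\deg(X)=r$, the condition on $\tau^i$ amounts to the vanishing of at most $\sigma^{r-i}$ forms of degree $i$ in $v$. Since $\sum_{i\ge2}i\sigma^{2-i}\le6$, the degrees of all the equations sum to at most
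\[\Delta=\sum_{r=1}^t\ell k_r(s)\sigma^{r-1}+6\sum_{r=2}^d\ell k_r(s)\sigma^{r-2}.\]

Let $v$ be a solution and let $x=\xi(y)$ be bad. The map $\tau\mapsto\X^s(x+\tau v)$ is affine, and it is constant in the coordinates of degree at most $t$. Its image is a point or a line in $\Image\X^s$ through $\X^s(x)$, and such a line is not $t$-free. Hence $\P(x+\tau v)$ is a constant function of $\tau$. As $d<q$, it is a constant polynomial, so $(\partial_v\P)(x)=0$.

By~\eqref{eq:bad} and the Schwartz--Zippel lemma, $(\partial_v\P)(\xi(y))$ is zero as a tuple of polynomials in $y$. So are its homogeneous components $(\partial_vf_i)(\xi(y))$. By~\eqref{eq:taylor}, every solution $v$ therefore lies in the common kernel of $D_1(b_1,\dots,b_\sigma)$. A complement of this kernel contains no nonzero solution, so Chevalley's theorem gives
\[h(s')\le\dim D_1(b_1,\dots,b_\sigma)\le\Delta.\]

Put $\rho=s'/s$. By~\eqref{eq:kr} and $\sigma\le2\ell s'$ we have $\ell k_r(s)\sigma^{r-1}\le2\ell(2d\ell\rho)^{r-1}h(s)$. Consequently
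\[\Delta\le(2d\ell)^d\big(\rho^{t-1}+6\rho^{d-1}/\sigma\big)h(s)\le\Lambda\rho^{t-1}h(s),\]
because $\rho^{d-1}\le s'\le\sigma$.
\end{proof}

\subsection{Putting everything together}

Put
\[\theta=\frac1{d(2\ell)^d},\qquad s_j=\lceil N^{1/(j-t)}\rceil\quad(t<j\le d).\]
Since $N^{1/d^2}\ge4$ by~\eqref{eq:choice}, we have $2d\le s_d<s_{d-1}<\dots<s_{t+1}=N$.

\begin{proposition}\label{prop:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(a)] Some $\X^s$ has size at most $N^t$, and less than a $d/q$-fraction of $\F^n$ is bad for it.
\item[(b)] $\X^N$ has size at most $N^t$ and degree at most $t$. Moreover,
\begin{equation}\label{eq:profile}
k_r(s_j)\le\theta N^{(j-r)/(j-t)}\qquad(t<j\le d,\ 1\le r\le d).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For $2\le s\le N$ put $H(s)=4^{d^2}m(\log s)^\kappa s^{t-1}$. By~\eqref{eq:choice},
\begin{equation}\label{eq:H}
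H(s)\le(4d\ell)^{-d}Ns^{t-1}.
\end{equation}
So whenever $s\ge2d$ and $h(s)\le H(s)$, the size of $\X^s$ is at most $4\ell H(s)\le N^t$.

Suppose that $h(s')>H(s')$ for some $2\le s'\le N$, and take the least such $s'$. Since $h(s')\le dm(s')^{d-1}$, we have $s'>4^d$. Let $s=\lceil(s')^{1-1/d}\rceil$. Then $s\ge4^{d-1}\ge2d$ and $(s'/s)^d\le s'$. Also
\[\log s\le\Big(1-\frac1d\Big)\log s'+1\le\Big(1-\frac1{2d}\Big)\log s'.\]
Thus $s<s'$, so $h(s)\le H(s)$. The choice of $\kappa$ gives $\Lambda(\log s)^\kappa\le(\log s')^\kappa$. Therefore
\[\Lambda(s'/s)^{t-1}h(s)\le H(s')<h(s').\]
By Lemma~\ref{lem:growth}, $\X^s$ satisfies (a).

Otherwise $h(s)\le H(s)$ for all $2\le s\le N$. Using~\eqref{eq:kr}, \eqref{eq:H} and the bounds $N^{1/(j-t)}\le s_j\le2N^{1/(j-t)}$, we obtain
\[k_r(s_j)\le\frac{2d^{d-1}}{(4d\ell)^d}Ns_j^{t-r}\le\frac{2^dd^{d-1}}{(4d\ell)^d}N^{1+(t-r)/(j-t)},\]
which is~\eqref{eq:profile}. As $\theta<1$, it follows that $k_r(s_j)=0$ for $r\ge j$. For $j=t+1$ this says that $\deg(\X^N)\le t$. So (b) holds.
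\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For constant $\P$ take the empty decomposition. Otherwise either alternative of Proposition~\ref{prop:dichotomy} gives a decomposition of size at most $N^t$ that is line-regular above $t$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The construction}

Take blocks of variables $z^1,\dots,z^{d-1}$ of lengths $n_1,\dots,n_{d-1}$, with $n_{l+1}\ge2n_l$. Take one more block $w$, and define the multilinear forms
\[P_i=\sum_{\nu\in[n_1]\times\dots\times[n_{d-1}]}z^1_{\nu_1}\cdots z^{d-1}_{\nu_{d-1}}\,w_{i,\nu}\qquad(1\le i\le m).\]
Put $\P=(P_1,\dots,P_m)$ and $m_j=mn_1\cdots n_j$.

\begin{lemma}\label{lem:size}
For $0\le j<d$, every decomposition $\P\sub\F[\X]$ with $\deg(\X)\le d-j$ has size $k\ge m_j/4$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal generated by the variables of $w$ and by all quadratic monomials in a single block. Let $v$ be a direction in the $w$-space, which has dimension $m_{d-1}$. If $\partial_vX_l\in J$ for all $l$, then $\partial_vP_i\in J$ for all $i$ by the chain rule, and so $v=0$. Hence the linear map $v\mapsto(\partial_vX_l\bmod J)_{l\le k}$ is injective.

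Modulo $J$, the forms of degree $i$ make up a space whose dimension is the $i$-th elementary symmetric polynomial in $n_1,\dots,n_{d-1}$. Since the lengths at least double, this is at most
\[n_{d-i}\cdots n_{d-1}\prod_{l\ge1}(1-2^{-l})^{-1}\le4\,n_{d-i}\cdots n_{d-1}.\]
For $i\le d-j-1$ that is at most $4m_{d-1}/m_j$. Therefore $m_{d-1}\le4km_{d-1}/m_j$.
\end{proof}

Let $\gamma=c/32$, so that $\gamma m\ge2$, and let $1\le r<d$. We set
\[n_{j+1}=\lceil\gamma m_j\rceil\qquad(0\le j<r),\]
and choose any remaining lengths later. The doubling condition holds because $\gamma m_{j+1}=\gamma m_jn_{j+1}\ge2n_{j+1}$. Also $\gamma m_{j+1}\ge(\gamma m_j)^2$. By Lemma~\ref{lem:size}, a decomposition of degree at most $d-r$ has size
\begin{equation}\label{eq:big}
k\ge\frac{m_r}4\ge\frac m4\Big(\frac{cm}{32}\Big)^{2^r-1}.
\end{equation}
A decomposition satisfying~\eqref{eq:top} has degree at most $d$. So in each proof below it is enough to rule out $\deg(\X)=d-j$ with $0\le j<r$. For such $j$, Lemma~\ref{lem:size} gives
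\begin{equation}\label{eq:gap}
ck/2\ge4\gamma m_j>2(n_{j+1}+1).
\end{equation}

\subsection{Weak regularity}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $r=\lfloor d/2\rfloor$. Let $\beta$ be the probability that at least one of the blocks $z^{r+1},\dots,z^{d-1}$ is zero, with $\beta=0$ if there are no such blocks. Make these blocks so long that $2\beta^{2^{-d}}<q^{-n_r}/6$.

Suppose that $\P=\FF(\X)$ is weak $q^{-(c-1)k}$-regular of size $k$, and that $\deg(\X)=d-j$ with $j<r$. Then $\deg(X_1)>d/2$, so $\FF$ has degree at most one in its first variable. By~\eqref{eq:top}, for some $i$ we have
\[P_i=A(\X')X_1+B(\X'),\]
where $\Gamma=A(\X')$ is nonzero and homogeneous of degree $j$. Fix a nontrivial additive character $\chi$ of $\F$, and put
\[S=\Exp\big[\chi(P_i)\mathbf 1_{\Gamma\ne0}\big].\]
The function $\chi(A(y')y_1+B(y'))\mathbf 1_{A(y')\ne0}$ is bounded by $1$ and sums to zero over $y_1$. Summing it against~\eqref{eq:weak} and using~\eqref{eq:gap}, we get
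\begin{equation}\label{eq:S}
|S|\le q^{-(c-1)k}\le q^{-ck/2}<q^{-n_{j+1}-1}.
\end{equation}

For a lower bound, condition on $z^1,\dots,z^r$. If one of these blocks is zero then $P_i=0$. So this case contributes to $S$ the probability that it occurs and $\Gamma\ne0$. A monomial of $\Gamma$ has degree $j$, so it misses some block $z^l$ with $l\le j+1\le r$. Hence $\Gamma$ remains nonzero on setting $z^l=0$. The contribution is therefore at least $q^{-n_l}(1-j/q)\ge q^{-n_{j+1}}/2$.

If none of these blocks is zero, then $P_i$ becomes a multilinear form $T$ in the remaining $d-r$ blocks. Averaging over $w$ shows that $\Exp\chi(T)=\beta$. Since $j<d-r$, each monomial of $\Gamma$ misses one of the remaining blocks. Apply the Cauchy--Schwarz inequality once for each remaining block, taking a difference in that block. These differences together kill $\Gamma$, so for every $\lambda\in\F$,
\[|\Exp\chi(T+\lambda\Gamma)|^{2^{d-r}}\le\Exp\chi(T)=\beta.\]
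As $\mathbf 1_{\Gamma\ne0}=1-\Exp_\lambda\chi(\lambda\Gamma)$, this case contributes at most $2\beta^{2^{-d}}$ in absolute value. Altogether $|S|>q^{-n_{j+1}}/3$. Since $q\ge3$, this contradicts~\eqref{eq:S}. So~\eqref{eq:big} holds.
\end{proof}

\subsection{Rank-regularity}

The \emph{strength} of a form is the least number of reducible forms of the same degree that sum to it. It is infinite for a nonzero linear form. Call a decomposition of size $k$ \emph{$c$-rank-regular} if it satisfies~\eqref{eq:top} and every form in $X_1+\Span\X'$ has strength at least $ck$. After a change of basis, this is what the rank-regularity lemma provides~\cite[Theorem 2.6 and Section 2.3]{MW}. Its proof gives size $O_d(m(cm)^{2^{d-1}-1})$. That order is optimal.

\begin{theorem}\label{thm:rank-reg}
Let $c\ge d$ and $cm\ge64$. Some $m$-tuple of forms of degree $d$ has no $c$-rank-regular decomposition of size less than $\frac m4(cm/32)^{2^{d-1}-1}$.
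\end{theorem}
\begin{proof}
Take $r=d-1$. Suppose that $\P=\FF(\X)$ is $c$-rank-regular of size $k$ and degree $e=d-j\ge2$.

For a polynomial $G$ in $k$ variables and a point $a$, expand $G(\X(a+x))$ in the differences $X_l(a+x)-X_l(a)$. Its component of degree $e$ in $x$ is
\[\sum_{l:\deg(X_l)=e}(\partial_lG)(\X(a))\,X_l+R,\]
where $R$ comes from products of two or more differences. Thus $R$ lies in the ideal generated by their homogeneous components of degree at most $e/2$, and so has strength at most $dk/2$. If $(\partial_1G)(\X(a))\ne0$, the displayed form therefore has strength at least $ck/2$. By~\eqref{eq:gap} this exceeds $2n_{j+1}$.

Every monomial of degree $e$ in $P_i(a+x)$ involves $e$ distinct blocks, and hence one of $z^1,\dots,z^{j+1}$. So this component has strength at most $n_1+\dots+n_{j+1}\le2n_{j+1}$. It follows that $(\partial_1F_i)(\X)$ vanishes at every point. Its degree is less than $q$, so it is the zero polynomial. The previous paragraph now applies in turn to $G=\partial_1F_i,\partial_1^2F_i,\dots$, and gives $(\partial_1^lF_i)(\X)=0$ for all $l\ge1$. By Taylor's formula, $F_i(0,\X')=F_i(\X)=P_i$ for every $i$. This contradicts~\eqref{eq:top}. So $\deg(\X)=1$, and~\eqref{eq:big} holds.
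\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Sums of products}

Expanding $\P$ in $N^t$ parts would give up to about $N^{td}$ products. We do better by using the small scales $s_j$ for the high degrees. We keep the notation of Section~\ref{sec:LR}.

\begin{lemma}\label{lem:products}
Assume~\eqref{eq:profile}, and let $t<j\le d$. Every $f\in D_j(a_1,\dots,a_{s_j-1})$ is a sum of at most $2^d\theta N^{j-1}$ products of degree $j$ whose factors are forms over $\K$ of degree at most $t$.
\end{lemma}
\begin{proof}
We use strong induction on $j$. By Lemma~\ref{lem:decomp}, $f$ is a linear combination of products of members of $\Y^{s_j}$, each product having degree $j$. By~\eqref{eq:profile}, all members have degree less than $j$. Call a member \emph{large} if its degree $r$ exceeds $t$, and \emph{small} otherwise. A linear combination of large members of degree $r$ lies in
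\[D_r(a_1,\dots,a_{s_j})\sub D_r(a_1,\dots,a_{s_r-1}).\]
By induction, and since $2^d\theta\le1$, it is a sum of at most $N^{r-1}$ products of forms of degree at most $t$.

Split each product of members into a \emph{head} and a \emph{tail}. If all factors are large, the tail is one of them. Otherwise let $\sigma\ge1$ be the total degree of the small factors. Put the large factors in the head. Then move small factors to the head one at a time, stopping as soon as the remaining ones have total degree at most $t$. These form the tail. At most $\max(\sigma-t,0)$ small factors are moved. In both cases the head and the tail are nonempty.

Collect the terms with the same head. Its coefficient is either a form of degree at most $t$, or a linear combination of large members of one degree. Expand all large factors of the heads, and all coefficients of the second kind, by induction.

To count the resulting products, fix the list of degrees of the factors in the head. There are fewer than $2^d$ such lists. Put $\lambda=(j-1)/(j-t)\ge1$. By~\eqref{eq:profile}, a small factor can be chosen in at most $\theta N^\lambda$ ways. A large factor of degree $r$, together with a term of its expansion, can be chosen in at most $\theta N\cdot N^{r-1}=\theta N^r$ ways.

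If the tail is large of degree $r$, the list thus contributes at most $\theta N^{j-r}N^{r-1}=\theta N^{j-1}$ products. Otherwise the large factors have total degree $j-\sigma$, and the list contributes at most
\[\theta N^{j-\sigma+\lambda\max(\sigma-t,0)}.\]
For $\sigma\le t$ the exponent is at most $j-1$. For $\sigma>t$ it is at most $\lambda(j-t)=j-1$. Summing over the lists proves the lemma.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
We may assume that $\P$ is non-constant. In any decomposition $\P=\FF(\X)$, a monomial of $\FF$ has at most $d/(t+1)<u$ factors that correspond to parts of degree above $t$. The restriction of $\FF$ to a $t$-free line would therefore be a non-constant curve of degree less than $u$ in $\Image\P$. So there are no $t$-free lines, and alternative (b) of Proposition~\ref{prop:dichotomy} holds. The decomposition $\X^N$ shows that $\rank_t(\P)\le N^t$.

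By Lemma~\ref{lem:products} and Remark~\ref{rem:descent}, each $f_i$ of degree $j>t$ is a sum of at most $\ell^d2^d\theta N^{j-1}=N^{j-1}/d$ forms of degree $j$ that are $t$-reducible over $\F$. The terms of degree at most $t$ in a component $P_i$ make up one more $t$-reducible polynomial. Hence
\begin{equation}\label{eq:component}
\rk_t(P_i)\le1+(d-1)N^{d-1}/d\le N^{d-1}.
\end{equation}
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Put $t=\lfloor d/u\rfloor$. A $t$-reducible polynomial of degree at most $d$ has a formula of size $O(d^2n^t)$. By~\eqref{eq:component}, the total size is $O(d^2N^dn^t)$. Under the assumptions of the first item,
\[\log(d^2N^d)\le d\log m+O\big(d^3\log^2(d\log2m)\big)=o(\log n).\]

For the second item, $P$ is a function of $\P$. So a non-constant curve in the image of $(\P,P)$ projects to a non-constant curve in $\Image\P$, and $\udeg(\P,P)\ge u$. Apply~\eqref{eq:component} to the last component of this $(m+1)$-tuple. As in~\cite{MW}, repeatedly merge two factors of a product while both have degree at most $d/(2u)$. At the end all but at most one factor have degree greater than $d/(2u)$, so there are at most $2u$ factors. Every step preserves homogeneity.
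\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rk-lower}]
We extend the parabola example of~\cite{MW}. Put $n=\lfloor m/(2u)\rfloor$. Let $\P$ consist of the powers $x_i^j$ for $1\le i\le n$ and $1\le j\le u$, together with $m-un\ge m/2$ arbitrary forms of degree $d$ in $x_1,\dots,x_n$.

Consider a curve of degree less than $u$ in $\Image\P$, and let $A$ be its coordinate corresponding to $x_i$. If $A$ is non-constant, take the least $j$ with $j\deg(A)\ge u$. Then $j\le u$ and $u\le\deg(A^j)\le2u-2<q$. So $A^j$ cannot agree on $\F$ with the coordinate of the curve corresponding to $x_i^j$, a contradiction. Hence every such $A$ is constant, and so is the curve. Thus $\udeg(\P)\ge u$.

There are at least $q^{(m/2)\binom{n+d-1}d}$ choices of $\P$. At most $q^{R(d\binom{n+t}t+m)}$ of them satisfy $\rk_t(\P)\le R$, as one sees by listing the factors of the $R$ products and the coefficients of the $m$ components. So for some choice
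\[\rk_t(\P)\ge\frac{(m/2)\binom{n+d-1}d}{d\binom{n+t}t+m}=\Omega_d(m^{d-t+1}).\qedhere\]
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{problem}
For weak regularity with $\e=q^{-(c-1)k}$, the optimal exponent of $m$ lies between $2^{\lfloor d/2\rfloor}$ and $2^{d(1+o(1))}$. Which is closer to the truth? Our lower bound uses the decay of $\e$ with $k$. We do not know whether weak regularity with a fixed $\e$, as in~\cite[Theorem 1.1]{MW}, can be achieved with singly exponential size.
\end{problem}

\begin{problem}
For fixed $d$, can the size $m^{t+o(1)}$ in Theorem~\ref{thm:main} be reduced to $O_d(m)$? Is the lower bound of Proposition~\ref{prop:rk-lower} sharp for $t\ge2$? The conjectured bound $\rk_{d/2}(\P)\le(2m)^{O(d)}$ for line-free maps also remains open when $m$ is small compared with $d$, and in particular for a single non-surjective polynomial.
\end{problem}

\end{document}
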